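\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\ep{{(\varepsilon)}}

\begin{document}

\title[A short proof of the filtering theorem]
{A short proof of the filtering theorem for diffusion
processes with Lipschitz continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Krylov's theorem that, for a
nondegenerate partially observable diffusion process with bounded
Lipschitz coefficients, the solution of the Zakai equation in $L_p$,
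$p\geq2$, is an unnormalized conditional density. The proof applies one
energy inequality for mollified measures twice. It treats all real
$p\geq2$ at once and uses no results from the theory of stochastic
partial differential equations.
\end{abstract}

\maketitle

\section{Introduction}

In the filtering of diffusion processes one meets two objects of
different nature. One is the conditional distribution of the signal,
which is a random measure. The other is the solution of a stochastic
partial differential equation (SPDE), constructed analytically in a
function space. Our aim is a short proof that they agree, up to
normalization, when the coefficients are only Lipschitz continuous.

We work on a complete probability space $(\Omega,\cF,P)$ carrying a
filtration $\{\cF_t\}$ of complete $\sigma$-fields and a
$d_2$-dimensional $\cF_t$-Wiener process $w_t$. We write $\cP$ for the
predictable $\sigma$-field and fix $T\in(0,\infty)$. The signal
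$x_t\in\bR^d$ and the observation $y_t\in\bR^{d_1-d}$ form a continuous
$\cF_t$-adapted process $z_t=(x_t,y_t)$, $t\in[0,T]$, such that
\begin{equation}\label{system}
\begin{split}
dx_t&=b(t,z_t)\,dt+\theta(t,z_t)\,dw_t,\\
dy_t&=B(t,z_t)\,dt+\Theta(t,y_t)\,dw_t.
\end{split}
\end{equation}
One wants the distribution of $x_t$ given $\cF^y_t$, the completion of
$\sigma\{y_s:s\leq t\}$.

For nondegenerate systems with Lipschitz coefficients, Krylov and
Rozovskii \cite{KR} described this distribution by the solution of an
SPDE in $W^1_2$. Krylov and Zatezalo \cite{KZ} treated all $p\geq2$ when
$\theta\theta^*$ has two continuous derivatives in $x$. The theorem we
reprove, Theorem 2.6 of Krylov \cite{K}, covers all $p\geq2$ and
Lipschitz coefficients. Its proof smooths $\theta$, applies \cite{KZ} to
the smoothed system, and passes to the limit. This requires continuous
dependence of solutions of SPDEs on the coefficients, estimates of
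distributions of It\^o processes, a maximum principle, an embedding
theorem, and separate arguments for adaptedness and for finiteness of the
total mass.

Kurtz and Xiong \cite{KX} smooth the measure instead of the coefficients.
They estimate the $L_2$-norm of a smoothed signed solution through the
norm of its smoothed variation. For a nonnegative solution this produces
a density, and for a difference of solutions it gives uniqueness. Davie,
Germ, and Gy\"ongy \cite{DGG} carried the method over to $L_p$ and to
processes with jumps. These two papers are the closest to ours. Both
allow degeneration, so they need exact cancellations, which they extract
from identities for Gaussian kernels. In \cite{DGG} the $p$th power of
the norm is expanded as an integral over $p$ copies of the measure. Thus
$p$ is first an even integer, and the other exponents are reached by
interpolation and approximation. There is also a duality approach to
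uniqueness for measures, but in the correlated setting of \cite{CP} it
requires more than $d/2+2$ derivatives of the coefficients.

We follow the two-step scheme of Kurtz and Xiong. Our point is that,
under the nondegeneracy assumed in \cite{K}, the Gaussian calculus can be
dropped. With an ordinary compactly supported kernel, a mollified
solution satisfies the original equation up to errors that are bounded
pointwise by the local mass of its variation. The local mass is
controlled in $L_p$ by the mollified variation, uniformly in the
mollification parameter. The usual energy computation then absorbs the
errors for every real $p\geq2$. Positivity, adaptedness, and finiteness
of the mass need no separate proofs, because the conditional measure has
these properties by construction. Apart from textbook stochastic
calculus, everything used in the proof is proved below.

The other ingredients are also known. Lemma \ref{lem:mu} is the
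change-of-measure derivation of the filtering equation, going back to
Kallianpur and Striebel \cite{KS} and Zakai \cite{Z}; see
\cite{BC,CP}. Lemma \ref{lem:comm} is a version for measures of the
commutator estimate of Friedrichs \cite{F}, familiar from \cite{DL}. The
energy computation for function-valued solutions can be found in
\cite[Section 3]{K09}, and kernel smoothing is applied to nondegenerate
one-dimensional equations in \cite{HS}.

Section \ref{sec:main} contains the statement, and Section
\ref{sec:proof} contains its entire proof. In Section \ref{sec:app} we
recall the solvability theorem in $W^1_p$ on which \cite{K} is based. We
use it only to add Sobolev regularity afterwards.

\section{Main results}\label{sec:main}

Fix $K,\delta\in(0,\infty)$ and $p\in[2,\infty)$. We write $L_p$ for
$L_p(\bR^d)$ and $\|\cdot\|_p$ for its norm. The following three
assumptions are in force throughout.

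\begin{assumption}\label{a1}
The functions $b,B,\theta,\Theta$ are Borel and bounded by $K$. The
function $\theta$ is Lipschitz in $x$, and $\Theta$ is Lipschitz in $y$,
both with constant $K$.
\end{assumption}

\begin{assumption}\label{a2}
For all $t,z$ and all $\xi\in\bR^d$, $\eta\in\bR^{d_1-d}$,
$$
|\theta^*(t,z)\xi+\Theta^*(t,y)\eta|^2\geq2\delta(|\xi|^2+|\eta|^2).
$$
\end{assumption}

\begin{assumption}\label{a3}
Given $y_0$, the vector $x_0$ has a conditional density $\pi_0$, and
$E\|\pi_0\|_p^p<\infty$.
\end{assumption}

These assumptions follow from those of \cite{K}, where all four
coefficients are Lipschitz in $z$ and
$\pi_0\in L_p(\Omega,H^{1-2/p}_p)$, with $H^s_p$ the space of Bessel
potentials.

Taking $\xi=0$ in Assumption \ref{a2} gives
$\Theta\Theta^*\geq2\delta I$. Hence $\Psi=(\Theta\Theta^*)^{-1/2}$ and
$\Psi^{-1}$ are bounded and Lipschitz in $y$. We keep the notation of
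\cite{K}:
$$
\Psi_t=\Psi(t,y_t),\quad \Theta_t=\Theta(t,y_t),\quad
a_t(x)=\tfrac12\theta\theta^*(t,x,y_t),\quad b_t(x)=b(t,x,y_t),
$$
$$
\sigma_t(x)=\theta(t,x,y_t)\Theta_t^*\Psi_t,\quad
\beta_t(x)=\Psi_tB(t,x,y_t),\quad \tilde\beta_t=\beta_t(x_t),
$$
$$
L_t\varphi=a^{ij}_tD_iD_j\varphi+b^i_tD_i\varphi,\qquad
\Lambda^k_t\varphi=\sigma^{ik}_tD_i\varphi+\beta^k_t\varphi.
$$
Here $D_i=\partial/\partial x^i$, and repeated indices are summed. All
these coefficients are bounded, and $a,\sigma$ are Lipschitz in $x$,
uniformly in $(\omega,t)$. Also put
\begin{equation}\label{wiener}
\tilde w_t=\int_0^t\Psi_s\Theta_s\,dw_s,\qquad
\hat w_t=\int_0^t\Psi_s\,dy_s=\tilde w_t+\int_0^t\tilde\beta_s\,ds.
\end{equation}

\begin{remark}
Since $\Psi\Theta\Theta^*\Psi=I$, the process $\tilde w_t$ is an
$\cF_t$-Wiener process. For the same reason, with
$\eta=-\Psi\sigma^*\xi$ the left-hand side in Assumption \ref{a2} equals
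$|\theta^*\xi|^2-|\sigma^*\xi|^2$. Therefore
\begin{equation}\label{parab}
a^{ij}_t\xi^i\xi^j-\tfrac12|\sigma^*_t\xi|^2\geq\delta|\xi|^2.
\end{equation}
\end{remark}

The Zakai equation is
\begin{equation}\label{zakai}
d\bar\pi_t=L_t^*\bar\pi_t\,dt+\Lambda^{k*}_t\bar\pi_t\,d\hat w^k_t,
\qquad\bar\pi_0=\pi_0.
\end{equation}
Write $(u,\varphi)$ for the pairing of a measure or a generalized
function $u$ with $\varphi$. The weak form of the equation, for a process
$u_t$, is the requirement that for each $\varphi\in C_0^\infty(\bR^d)$,
almost surely,
\begin{equation}\label{weak}
(u_t,\varphi)=(u_0,\varphi)+\int_0^t(u_s,L_s\varphi)\,ds
+\int_0^t(u_s,\Lambda^k_s\varphi)\,d\hat w^k_s
\quad\text{for all }t\in[0,T].
\end{equation}
By an \emph{$L_p$-solution} of \eqref{zakai} we mean a process
$\bar\pi_t$, with values in the generalized functions on $\bR^d$, that
belongs to $L_p(\Omega\times[0,T],\cP,L_p)$ and satisfies \eqref{weak}
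with $\bar\pi_0=\pi_0$ (a.s.).

\begin{theorem}\label{thm:main}
Equation \eqref{zakai} has an $L_p$-solution $\bar\pi$, and any two
$L_p$-solutions are indistinguishable. The process $\bar\pi_t$ is
$\cF^y_t$-adapted. Almost surely, for all $t\in[0,T]$, $\bar\pi_t$ is a
nonnegative element of $L_p$ and
\begin{equation}\label{mass}
0<(\bar\pi_t,1)=\int_{\bR^d}\bar\pi_t(x)\,dx<\infty.
\end{equation}
For each $t\in[0,T]$ and each Borel function $f$ on $\bR^d$ that is
bounded or nonnegative,
\begin{equation}\label{bayes}
E[f(x_t)\mid\cF^y_t]=\frac{(\bar\pi_t,f)}{(\bar\pi_t,1)}
\quad\text{(a.s.)}.
\end{equation}
\end{theorem}

Theorem 2.6 of \cite{K} asserts \eqref{mass} and \eqref{bayes} for the
solution of class $L_p(\Omega\times[0,T],\cP,W^1_p)$, with the equation
written in divergence form. One integration by parts turns that form into
\eqref{weak}. So that solution is an $L_p$-solution, and Theorem
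\ref{thm:main} contains the theorem of \cite{K}. It also contains the
uniqueness and nonnegativity statements of Lemma 2.5 there. The remaining
statement of that lemma is the following, which plays no role in our
proof of Theorem \ref{thm:main}.

\begin{corollary}\label{cor}
If $\pi_0\in L_p(\Omega,H^{1-2/p}_p)$, then
$\bar\pi\in L_p(\Omega\times[0,T],\cP,W^1_p)$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We need three lemmas. The first constructs the unnormalized conditional
distribution as a measure.

\begin{lemma}\label{lem:mu}
There is an $\cF^y_t$-adapted weakly continuous process $\mu_t$ of
nonnegative measures on $\bR^d$ such that

(i) $0<(\mu_t,1)<\infty$ for all $(\omega,t)$, and
$\sup_tE(\mu_t,1)^p<\infty$;

(ii) formula \eqref{bayes} holds with $\mu$ in place of $\bar\pi$, and
$\mu_0=\pi_0\,dx$ (a.s.);

(iii) $u=\mu$ satisfies \eqref{weak}.
\end{lemma}

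\begin{proof}
Define
$$
\gamma_t=\exp\Big(\int_0^t\tilde\beta^k_s\,d\hat w^k_s
-\tfrac12\int_0^t|\tilde\beta_s|^2\,ds\Big),\qquad
dQ=\gamma_T^{-1}\,dP.
$$
As $\tilde\beta$ is bounded, Girsanov's theorem shows that $Q$ is a
probability measure equivalent to $P$, under which
$W_t=w_t+\int_0^t\Theta_s^*\Psi_s\tilde\beta_s\,ds$ is an $\cF_t$-Wiener
process. We have
\begin{equation}\label{underQ}
\begin{gathered}
d\hat w_t=\Psi_t\Theta_t\,dW_t,\qquad
d\gamma_t=\gamma_t\tilde\beta^k_t\,d\hat w^k_t,\\
dx_t=(b_t-\sigma_t\beta_t)(x_t)\,dt+\theta(t,z_t)\,dW_t.
\end{gathered}
\end{equation}
In particular, under $Q$, $\hat w_t$ is an $\cF_t$-Wiener process and
$\sup_t\gamma_t$ has all moments.

The process $\hat w_t$ is $\cF^y_t$-adapted by \eqref{wiener}.
Conversely, $y_t$ solves the equation $dy_t=\Psi^{-1}(t,y_t)\,d\hat w_t$,
whose coefficient is Lipschitz. Hence
\begin{equation}\label{filtr}
\cF^y_t\ \text{is the completion of}\ \sigma\{y_0,\hat w_s:s\leq t\}.
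\end{equation}

Let $\Pi(\omega,dX\,d\Gamma)$ be a regular conditional $Q$-distribution,
given $\cF^y_T$, of the path $(x_\cdot,\gamma_\cdot)$ in the Polish space
$C([0,T],\bR^d\times(0,\infty))$. After changing $\Pi$ on a null set, we
have $\int\sup_t\Gamma_t\,d\Pi<\infty$ for every $\omega$. Define $\mu_t$
by
\begin{equation}\label{defmu}
(\mu_t,f)=\int\Gamma_tf(X_t)\,\Pi(dX\,d\Gamma).
\end{equation}
Then $0<(\mu_t,1)<\infty$ for all $t$, and $\mu_t$ is weakly continuous
by dominated convergence. For each $t$ and each bounded or nonnegative
$\cF^y_T\otimes\cB(\bR^d)$-measurable $f$,
\begin{equation}\label{cond}
(\mu_t,f)=E_Q[\gamma_tf(x_t)\mid\cF^y_T]\quad\text{(a.s.)}.
\end{equation}

Under $Q$, the increments of $\hat w$ after time $t$ are independent of
$\cF_t$. So, by \eqref{filtr}, for nonrandom $f$ we may replace $\cF^y_T$
by $\cF^y_t$ in \eqref{cond}. Thus $\mu_t$ is $\cF^y_t$-adapted and,
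being weakly continuous, predictable. Since $dP=\gamma_t\,dQ$ on $\cF_t$,
Bayes' formula gives \eqref{bayes} for $\mu$. Taking $t=0$, where
$\gamma_0=1$, completes (ii). To complete (i), use the Cauchy--Schwarz
and Jensen inequalities:
$$
E(\mu_t,1)^p=E_Q\gamma_T(\mu_t,1)^p
\leq\big(E_Q\gamma_T^2\,E_Q\gamma_t^{2p}\big)^{1/2}.
$$

It remains to prove (iii). By \eqref{underQ} and It\^o's formula,
\begin{equation}\label{ito}
\gamma_t\varphi(x_t)=\varphi(x_0)
+\int_0^t\gamma_sL_s\varphi(x_s)\,ds+m_t,
\end{equation}
where $m_t$ is the square integrable $Q$-martingale with $m_0=0$ and
$$
dm_t=\gamma_t\varphi(x_t)\tilde\beta^k_t\,d\hat w^k_t
+\gamma_tD_i\varphi(x_t)\theta^{ir}(t,z_t)\,dW^r_t.
$$
Note that
$d\langle m,\hat w^k\rangle_t=\gamma_t\Lambda^k_t\varphi(x_t)\,dt$.
By \eqref{filtr} and It\^o's representation theorem, any bounded
$\cF^y_T$-measurable $\eta$ has the form
$\eta_0+\int_0^T\alpha^k_s\,d\hat w^k_s$, where $\eta_0$ is
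$\cF^y_0$-measurable and $\alpha$ is $\cF^y_t$-predictable and square
integrable under $Q$. Using \eqref{cond}, we find
\begin{align*}
E_Q\,\eta m_t&=E_Q\int_0^t\alpha^k_s\gamma_s\Lambda^k_s\varphi(x_s)\,ds
=E_Q\int_0^t\alpha^k_s(\mu_s,\Lambda^k_s\varphi)\,ds\\
&=E_Q\,\eta\int_0^t(\mu_s,\Lambda^k_s\varphi)\,d\hat w^k_s.
\end{align*}
Hence the last stochastic integral equals $E_Q[m_t\mid\cF^y_T]$.
Conditioning \eqref{ito} on $\cF^y_T$ now gives the equality in
\eqref{weak} for each $t$ (a.s.). Both of its sides are continuous in
$t$, and (iii) follows.
\end{proof}

From here on only the measure $P$ is used. Fix a nonnegative
$\zeta\in C_0^\infty(\bR^d)$ with unit integral and support in the unit
ball. Put $\zeta_\varepsilon(x)=\varepsilon^{-d}\zeta(x/\varepsilon)$ and
$u^\ep=\zeta_\varepsilon*u$. Let $\chi_r$ be the indicator of
$\{|x|\leq r\}$. For a signed measure $u$ with locally finite variation
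$|u|$, define its local mass by
$$
u^{[\varepsilon]}=\varepsilon^{-d}\chi_\varepsilon*|u|.
$$
The letter $N$ stands for constants depending only on the dimensions and
on $p,K,\delta,T,\zeta$. They never depend on $\varepsilon$.

\begin{lemma}\label{lem:comm}
We have
\begin{equation}\label{local}
\|u^{[\varepsilon]}\|_p\leq N\big\||u|^\ep\big\|_p.
\end{equation}
For bounded Borel $g$ and for Lipschitz $g$, respectively, we have
pointwise
\begin{equation}\label{comm}
|(gu)^\ep|\leq N\sup|g|\,u^{[\varepsilon]},\qquad
|D_i(gu)^\ep-gD_iu^\ep|\leq N\operatorname{Lip}(g)\,u^{[\varepsilon]}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\chi_\varepsilon\leq\chi_{2\varepsilon}*\zeta_\varepsilon$, we
have
$u^{[\varepsilon]}\leq\varepsilon^{-d}\chi_{2\varepsilon}*|u|^\ep$, and
Young's inequality gives \eqref{local}. The first bound in \eqref{comm}
holds because
$\zeta_\varepsilon\leq N\varepsilon^{-d}\chi_\varepsilon$. The difference
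in the second bound equals
$$
\int\big(g(x')-g(x)\big)(D_i\zeta_\varepsilon)(x-x')\,u(dx'),
$$
and $|x|\,|D\zeta_\varepsilon(x)|\leq
N\varepsilon^{-d}\chi_\varepsilon(x)$.
\end{proof}

The next lemma is the only estimate for the equation that we need.

\begin{lemma}\label{lem:energy}
Let $u_t$ be a process with values in the generalized functions that, for
almost all $(\omega,t)$, coincides with a locally finite signed measure
depending predictably on $(\omega,t)$. Suppose that $u$ satisfies
\eqref{weak}, that $u_0\in L_p(\Omega,\cF_0,L_p)$, and that
$E\int_0^T\||u_t|^\ep\|_p^p\,dt<\infty$. Then, for every stopping time
$\tau\leq T$,
\begin{equation}\label{energy}
E\|u^\ep_\tau\|_p^p\leq E\|u_0\|_p^p
+NE\int_0^\tau\big\||u_t|^\ep\big\|_p^p\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=u^\ep$ and $h=u^{[\varepsilon]}$. Take
$\varphi=\zeta_\varepsilon(x-\cdot)$ in \eqref{weak} and use
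\eqref{wiener}. For each $x$ we obtain the scalar equation
\begin{equation}\label{eqv}
dv_t=(D_jF^j_t+\tilde\beta^k_tG^k_t)\,dt+G^k_t\,d\tilde w^k_t,
\end{equation}
where
$$
F^j=D_i(a^{ij}u)^\ep-(b^ju)^\ep,\qquad
G^k=(\beta^ku)^\ep-D_i(\sigma^{ik}u)^\ep.
$$
By \eqref{comm},
\begin{equation}\label{errors}
|v|+|F-aDv|+|G+\sigma^*Dv|\leq Nh.
\end{equation}

The functions $v,Dv,F,DF,G$ are smooth in $x$ and are bounded by $h$
times a constant depending on $\varepsilon$. By \eqref{local},
$h\in L_p(\Omega\times[0,T]\times\bR^d)$. Thus, for almost every $x$,
equation \eqref{eqv} and the Burkholder--Davis--Gundy inequality give
$E\sup_t|v_t(x)|^p<\infty$. For such $x$ the stochastic integral in
It\^o's formula for $|v_t(x)|^p$ is a martingale. We take expectations in
that formula at time $\tau$, integrate in $x$, and integrate the term
$|v|^{p-2}vD_jF^j$ by parts. The same bounds by $h$ justify Fubini's
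theorem and the integration by parts. The result is
$$
E\|v_\tau\|_p^p=E\|v_0\|_p^p
+p(p-1)E\int_0^\tau\!\!\int_{\bR^d}|v_t|^{p-2}J_t\,dx\,dt,
$$
where
$$
J=-F^jD_jv+\tfrac12|G|^2+(p-1)^{-1}v\tilde\beta^kG^k.
$$
By \eqref{errors} and \eqref{parab},
\begin{equation}\label{J}
\begin{split}
J&\leq-a^{ij}D_ivD_jv+\tfrac12|\sigma^*Dv|^2+Nh|Dv|+Nh^2\\
&\leq-\tfrac{\delta}{2}|Dv|^2+Nh^2.
\end{split}
\end{equation}
Since $|v|\leq Nh$ and $p\geq2$, it follows that $|v|^{p-2}J\leq Nh^p$.
Now \eqref{energy} follows from \eqref{local} and
$\|v_0\|_p\leq\|u_0\|_p$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
\emph{Step 1: $\mu$ is an $L_p$-solution.}
By \eqref{defmu} and dominated convergence,
$$
\mu^\ep_t=\int\Gamma_t\,\zeta_\varepsilon(\cdot-X_t)\,\Pi(dX\,d\Gamma)
$$
is a continuous adapted $L_p$-valued process. Its norm is at most
$\|\zeta_\varepsilon\|_p(\mu_t,1)$. So, by Lemma \ref{lem:mu}, we may
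apply Lemma \ref{lem:energy} to $u=\mu=|\mu|$. With nonrandom $\tau$,
Gronwall's inequality gives
$\sup_tE\|\mu^\ep_t\|_p^p\leq NE\|\pi_0\|_p^p$. Substituting this back
into \eqref{energy}, we get
\begin{equation}\label{bound}
E\|\mu^\ep_\tau\|_p^p\leq NE\|\pi_0\|_p^p=:M
\end{equation}
for all $\varepsilon>0$ and all stopping times $\tau\leq T$. The choice
$\tau=T\wedge\inf\{t:\|\mu^\ep_t\|_p\geq R\}$ yields
$P(\sup_t\|\mu^\ep_t\|_p\geq R)\leq MR^{-p}$. By Fatou's lemma,
$$
\liminf_{n\to\infty}\sup_{t\leq T}\|\mu^{(1/n)}_t\|_p<\infty
\quad\text{(a.s.)}.
$$
Since $\mu^{(1/n)}_t\to\mu_t$ as generalized functions, weak compactness
in $L_p$ shows that, almost surely, $\mu_t$ has a density in $L_p$ for
all $t$. We identify $\mu_t$ with this density. It is the $L_p$-limit of
$\mu_t^{(1/n)}$, so it is predictable, and $E\|\mu_t\|_p^p\leq M$ by
\eqref{bound}. Thus $\mu$ is an $L_p$-solution.

\emph{Step 2: every $L_p$-solution $\bar\pi$ equals $\mu$.}
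The difference $u=\mu-\bar\pi$ belongs to
$L_p(\Omega\times[0,T],\cP,L_p)$ and satisfies \eqref{weak} with
$u_0=0$. As $\||u_s|^\ep\|_p\leq\|u_s\|_p$, Lemma \ref{lem:energy} gives
$$
E\|u^\ep_t\|_p^p\leq N\int_0^tE\|u_s\|_p^p\,ds.
$$
By Fatou's lemma, for almost every $t$ the left-hand side can be replaced
by $E\|u_t\|_p^p$. Gronwall's inequality then shows that $u_t=0$ for
almost all $(\omega,t)$. Hence the right-hand side of \eqref{weak}
vanishes. Letting $\varphi$ run through a countable dense subset of
$C_0^\infty(\bR^d)$, we conclude that almost surely $\bar\pi_t=\mu_t$ for
all $t\in[0,T]$.

All assertions of the theorem now follow from Step 1 and Lemma
\ref{lem:mu}. \qed

\begin{remark}
If $p=2$, keeping the negative term in \eqref{J} gives
$E\int_0^T\|D\mu^\ep_t\|_2^2\,dt\leq NE\|\pi_0\|_2^2$. So in this case
Corollary \ref{cor} also follows from the argument above.
\end{remark}

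\section{Appendix}\label{sec:app}

Here we derive Corollary \ref{cor} from the solvability theorem used for
the same purpose in \cite{K}. The following is a special case of
\cite[Theorem 2.2(i)]{K09}; an earlier result of this kind is due to Kim
\cite{Ki}. By $W^{1-2/p}_p$ we denote the Slobodetskii space, which
contains $H^{1-2/p}_p$ since $p\geq2$.

\begin{theorem}\label{thm:W1p}
Let $A^{ij},A^j,C^i,C,S^{ik},V^k$ be bounded
$\cP\otimes\cB(\bR^d)$-measurable functions, where $k$ runs through the
components of an $\cF_t$-Wiener process $\tilde w_t$. Assume that
$C\leq0$, that $A^{ij}$ and $S^{ik}$ are uniformly continuous in $x$
uniformly in $(\omega,t)$, and that
$$
(A^{ij}-\tfrac12S^{ik}S^{jk})\xi^i\xi^j\geq\delta|\xi|^2
\quad\text{for all }\xi\in\bR^d.
$$
Then for any $u_0\in L_p(\Omega,\cF_0,W^{1-2/p}_p)$ the equation
$$
du=\big[D_j(A^{ij}D_iu+A^ju)+C^iD_iu+Cu\big]\,dt
+(S^{ik}D_iu+V^ku)\,d\tilde w^k_t
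$$
has a solution $u\in L_p(\Omega\times[0,T],\cP,W^1_p)$ with initial value
$u_0$. The equation is understood to hold against each test function,
almost surely, for all $t\in[0,T]$.
\end{theorem}

The condition $C\leq0$ is removed by considering $e^{-\lambda t}u_t$ with
$\lambda$ large.

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
By \eqref{wiener}, equation \eqref{zakai} has the above form with
$$
A^{ij}=a^{ij},\quad A^j=D_ia^{ij}-b^j,\quad S^{ik}=-\sigma^{ik},\quad
V^k=\beta^k-D_i\sigma^{ik},
$$
and $C^i=\tilde\beta^kS^{ik}$, $C=\tilde\beta^kV^k$. These coefficients
are bounded, $a$ and $\sigma$ are Lipschitz in $x$, and \eqref{parab}
holds. So Theorem \ref{thm:W1p} provides a solution in
$L_p(\Omega\times[0,T],\cP,W^1_p)$. It is an $L_p$-solution, and by
Theorem \ref{thm:main} it equals $\bar\pi$. \qed

\end{document}
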